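# Classical Sampling of Lossy Gaussian Boson Sampling in the Linear Regime, with Exponentially Small or Zero Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lossy Gaussian boson sampling with $N$ squeezed inputs can be approximated classically on any interferometer when about $N^{2/3}$ photons survive. At fixed transmission, approximate samplers are known on average over Haar random interferometers. We give a sampler that makes no approximation unless a $2\times2$ positivity test fails. It costs $O(MN^2)$ operations for $M$ modes. It works because the light at the detectors that click can be classical even when the full state is far from classical. Below a constant transmission, we prove that the test rarely fails for every interferometer whose outputs are evenly illuminated and weakly overlapping. On this class the number of surviving photons can be linear in $N$. For any network preceded by a random mixing of the squeezed inputs, the error is exponentially small in $N$, up to transmission $0.17$ at weak squeezing. At a smaller explicit transmission, sampling is exact in expected polynomial time. We do not improve the exponent for unrestricted interferometers.

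---

*Introduction.*— A Gaussian boson sampling (GBS) device sends squeezed light through a passive network and counts the photons at each output [1,2]. How many photons must survive for this task to resist classical simulation? Classical-light and tensor-network methods have efficient guarantees at roughly $\sqrt N$ surviving photons [3,4]. Lim proved that classical light cannot pass this scale in the worst case, and then passed it by resetting the conditional state to a Gaussian after each detection [5]. That sampler has total variation error $O(N\eta^3)$ at transmission $\eta$, which allows $N^{2/3}$ surviving photons.

Later work reached fixed transmission for Haar random interferometers. Go and Jeong treated Fock inputs in a dilute regime [6]. Lim treated Fock inputs, GBS with all inputs squeezed, and GBS with vacuum inputs when $\eta\cosh2r<1$, where $r$ is the squeezing [7]. These samplers achieve error $\epsilon$ at a cost polynomial in $1/\epsilon$, so they do not reach exponentially small error in polynomial time. Their guarantees also do not identify which circuits are simulated well. Angrisani and Mhiri obtained related results for thermal loss, including a quasipolynomial algorithm for flat interferometers [8].

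We obtain two results that these methods do not give. Theorem 1 raises the exponent $2/3$ to $1$ for every interferometer that satisfies an easily checked condition, with vacuum inputs allowed. Theorem 2 lowers the error for random interferometers from inverse polynomial to exponentially small, and then to zero. The degree of the polynomial cost does not depend on the transmission or the squeezing.

The sampler combines three familiar facts. A nonnegative $P$ function yields Poisson counts [9], GBS can be sampled one detector at a time [10], and a detector that stays dark leaves a Gaussian state Gaussian [11]. Our observation is that a nonnegative $P$ function is needed only on the detectors that have clicked, together with the next one.

*Setup.*— We use the model of Ref. [5]. There are $N$ squeezed vacua with $r>0$ and $M-N$ vacuum inputs. The transmission is $0<\eta<1$, and the occupied columns of the interferometer form an isometry $V\in\mathbb C^{M\times N}$. The target $P$ is the law of all the counts $\mathbf n=(n_1,\dots,n_M)$. Detector $i$ *clicks* if $n_i\ge1$. Put

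$$
n_0=\sinh^2r,\quad m_0=\sinh r\cosh r,\quad p=m_0+n_0,\quad d=m_0-n_0,
$$

$$
\alpha=\eta n_0,\qquad \theta=(1-\eta)\tanh r .
$$

The mean number of surviving photons is $\alpha N$. The lossy inputs have covariance $\mathbb I/2+X_0$, where

$$
X_0=\eta\operatorname{diag}(p\,\mathbb I_N,-d\,\mathbb I_N).
$$

Detector $i$ sees the input mode $u_i=V^\dagger e_i\in\mathbb C^N$. Let $R_i$ be its $2\times2N$ block in the realification of $V$. Thus $R_i^T\zeta=(\operatorname{Re}zu_i,\operatorname{Im}zu_i)$ with $z=\zeta_1+\mathrm i\zeta_2$, and $\sum_iR_i^TR_i=\mathbb I$. Costs count real arithmetic, with elementary functions and uniform, Gaussian and Poisson draws as primitives.

*A sampler that is exact until it stops.*— Start from $X=X_0$ and $w=0\in\mathbb R^{2N}$. For $i=1,\dots,M$, set $A=R_iXR_i^T$ and $a=R_iw$, and do the following.

1. **Test.** If $R_iX\ne0$ and $A$ is not positive definite, raise a flag and stop.
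2. **Draw.** Sample $y_i\sim\mathcal N(a,A)$ and then $n_i\sim\operatorname{Poisson}(|y_i|^2/2)$.
3. **Update.** If $R_iX=0$, do nothing. Otherwise let $(\varepsilon,\tilde y)=(0,y_i)$ after a click and $(\varepsilon,\tilde y)=(1,0)$ after no click, and set

$$
J=XR_i^T(A+\varepsilon\mathbb I)^{-1},\qquad w\leftarrow w+J(\tilde y-a),\qquad X\leftarrow X-JR_iX .\tag{1}
$$

Equation (1) is a Kalman update applied to an indefinite matrix. It has rank two, so a run costs $O(MN^2)$. Let $f(V)$ be the flag probability. Let $Q$ be the output law when a flagged run returns a fixed record.

The test is controlled by a geometric quantity. For a subspace $W\subseteq\mathbb C^N$, define

$$
s(W)=\max\{|u^Tu|:\ u\in W,\ |u|\le1\}.
$$

**Lemma 1 (Exactness before the flag).** *Let $V$ be any isometry.*

*(a) The result of test $i$ depends only on which earlier detectors clicked. It passes if $s(W)<\theta$, where $W$ is spanned by $u_i$ and the vectors $u_j$ of the earlier clicks.*

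*(b) Every partial record $(n_1,\dots,n_i)$ that passes the first $i$ tests is produced with exactly its probability under $P$.*

*Consequently $f(V)$ is the probability under $P$ that some test fails, and $\operatorname{TV}(P,Q)\le f(V)$.*

Complete proofs of all statements are in the Supplemental Material. Lemma 1 lets the sampler certify itself on any given circuit. If $T$ runs raise no flag, the error is at most $T^{-1}\log(1/\delta)$ with confidence $1-\delta$.

It also gives a *completed sampler*. After a flag, discard $(X,w)$ and draw the remaining counts from the true conditional probabilities, using hafnians [10]. The output law is then exactly $P$ for every $V$.

*The linear regime on fixed interferometers.*— Write $\hat u_i=u_i/|u_i|$ and define the overlap

$$
\mu(V)=\max\Big\{\max_{i\ne j}|\hat u_i^\dagger\hat u_j|,\ \max_{i,j}|\hat u_i^T\hat u_j|\Big\}.
$$

**Theorem 1 (Constant transmission without averaging).** *Fix $r>0$ and $0<\ell\le1$. There are $\eta_0>0$ and $C$, depending only on $r$ and $\ell$, with the following property. For every isometry with $\min_i|u_i|^2\ge\ell$ and every $\eta\le\eta_0$,*

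$$
\operatorname{TV}(P,Q)\le f(V)\le CM\,e^{-1/\sqrt{\mu(V)}} .
$$

In particular, $\mu\le[(b+1)\log M]^{-2}$ gives error $CM^{-b}$ with a number of surviving photons proportional to $N$. The condition on $\ell$ implies $M\le N/\ell$.

For an explicit example, fix $K$ and take a prime $N>2K$. Label $M=KN$ detectors by $(a,b)\in\{1,\dots,K\}\times\mathbb Z_N$, and let $u_{(a,b)}$ have entries $(KN)^{-1/2}e^{2\pi\mathrm i(ak^2+bk)/N}$. Gauss sums give $\ell=1/K$ and $\mu=N^{-1/2}$.

*Proof sketch.* Suppose that the vectors of the clicked detectors and the next detector are nearly orthonormal, and nearly orthogonal to their complex conjugates. The light at these detectors is then classical, with covariance close to that of independent thermal modes. A log-concavity argument bounds the next click probability by $2\alpha$, whatever the earlier pattern. Until this geometry fails, the clicks therefore lie inside an independent random subset of small constant density. The random paving theorem [12,13] shows that such a subset rarely destroys the geometry.

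*Exponentially accurate and exact sampling.*— Now let $V=V_0U$. Here $V_0$ is any isometry and $U$ is Haar distributed on $\mathrm U(N)$. This includes Haar random interferometers with any number of vacuum inputs. It also includes structured networks with a random mixing of the sources.

**Theorem 2 (Exponentially small and zero error).** *Fix $r$ and $\eta$. The following hold for all $M\ge N$ and all $V_0$, with constants depending only on $r$ and $\eta$.*

*(a) If*

$$
2\sqrt{\alpha(1-\alpha)}<\theta\qquad\text{and}\qquad e\,\eta(1+\alpha)\cosh2r<1,\tag{2}
$$

*then $\mathbb E_U\operatorname{TV}(P,Q)\le\mathbb E_Uf(V_0U)\le CMe^{-cN}$ for some $c>0$.*

*(b) If $\eta\cosh^2r\le1/60$, then the completed sampler, which has zero error, has mean cost $O(MN^2)+\operatorname{poly}(M)e^{-cN}$. The mean is over $U$ and the sampler's own randomness.*

By Markov's inequality, both bounds hold for each fixed $U$ outside an exponentially small fraction, with $c$ halved. Condition (2) holds for $\eta\le0.085$ at $r=1$ and for $\eta\le0.14$ at $r=1/2$. As $r\to0$ it becomes $\eta<3-2\sqrt2\approx0.17$.

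*Proof sketch.* A record with $n$ photons involves a subspace of dimension at most $n+1$ in each test. For a uniformly random subspace of dimension $\alpha N$, the quantity $s$ concentrates at $2\sqrt{\alpha(1-\alpha)}$. The subspace selected by the clicks is not uniform, because the Born rule favors some subspaces. Unitary invariance shows that this bias is the same for all $V_0$. The second condition in (2) bounds its second moment by a polynomial. For (b), a direct moment bound makes flags rare enough to pay for the hafnians.

*Discussion.*— The sampler does not replace the input by classical light. For even $N$, Theorem 1 of Ref. [5] and invariance under passive optics place the full state at trace distance at least $1-e^{-c_rN\eta^2}$ from every classical state. Only the part of the state selected by a typical record is classical. Additional unequal loss at the outputs can be included by thinning the sampled counts.

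The results have three limits.

- They do not improve the worst-case exponent of Ref. [5]. On the two-mode squeezed family of that work, the test fails as soon as the first detector of a pair clicks.
- The range (2) lies inside the range of Ref. [7]. For Haar random interferometers, our gain is in accuracy, cost and certification.
- The thresholds are below present experimental transmissions, and the constant $\eta_0$ supplied by the proof of Theorem 1 is very small.

A natural next question is whether exact sampling remains efficient throughout the range (2), or beyond it.

---

# Supplemental Material

We use two standard facts about a centered Gaussian state with covariance $\mathbb I/2+K$ [14].

**(G1)** If $K\succeq0$, the state is a mixture of coherent states with quadrature means $y\sim\mathcal N(0,K)$. Given $y$, the counts are independent Poisson variables with means $|y_j|^2/2$. We write $\pi(n_j|y_j)$ for their probabilities.

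**(G2)** Mode $j$ is dark with probability $\det(\mathbb I+K_{jj})^{-1/2}$. Conditioning on this event replaces $K$ on the other modes by $K-K_{\cdot j}(\mathbb I+K_{jj})^{-1}K_{j\cdot}$.

For a set $T$ of detectors, $R_T$ is the matrix obtained by stacking the blocks $R_j$, $j\in T$.

## I. Proof of Lemma 1

### A. Conditioning on dark detectors

Let $P_Z$ be the probability that all detectors in $Z$ are dark. By (G2), the conditional state on a set $T$ disjoint from $Z$ has $K=R_TX_ZR_T^T$. Here $X_Z$ is obtained from $X_0$ by applying

$$
X\mapsto X-XR_j^T(\mathbb I+R_jXR_j^T)^{-1}R_jX
$$

once for each $j\in Z$. The inverted matrix is a physical covariance plus $\mathbb I/2$, so each step subtracts a positive semidefinite matrix. The Woodbury identity gives $X_Z^{-1}=X_0^{-1}+\sum_{j\in Z}R_j^TR_j$. Continuing until $Z$ contains every detector shows that

$$
X_*:=X_0(\mathbb I+X_0)^{-1}\preceq X_Z\preceq X_0 .\tag{S1}
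$$

Let $\xi=(\operatorname{Re}u,\operatorname{Im}u)$. Using $pd=n_0$ and $p-d=2n_0$, we find

$$
\begin{aligned}
\xi^TX_0\xi&=\eta m_0\big(\tanh r\,|u|^2+\operatorname{Re}u^Tu\big),\\
\xi^TX_*\xi&=\frac{\eta m_0}{1+\alpha(2-\eta)}\big(\theta|u|^2+\operatorname{Re}u^Tu\big).
\end{aligned}\tag{S2}
$$

Thus $s(W)<\theta$ makes every $X_Z$ positive definite on the realification of $W$.

### B. The invariant

Consider an unflagged run just before detector $i$. Let $S$ and $Z$ be the clicked and dark detectors so far. Let $S'\subseteq S$ contain the clicks at which an update was made, and put $\Gamma=R_{S'}X_ZR_{S'}^T$. We prove three statements by induction.

**(I1)** $\Gamma\succ0$, and the vectors $u_j$ with $j\in S'$ span all $u_j$ with $j\in S$.

**(I2)** The stored variables are

$$
X=X_Z-X_ZR_{S'}^T\Gamma^{-1}R_{S'}X_Z,\qquad w=X_ZR_{S'}^T\Gamma^{-1}y_{S'} .
$$

**(I3)** The joint weight of the record and the amplitudes $y_S$ is

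$$
P_Z\;\mathcal N(dy_S;0,R_SX_ZR_S^T)\prod_{j\in S}\pi(n_j|y_j).
$$

All three hold at the start.

*The test.* Since $X_Z$ is invertible, (I2) gives $\ker X=\operatorname{ran}R_{S'}^T$. Hence $R_iX=0$ exactly when $u_i$ lies in the span of the clicked vectors. In that case the test passes.

Otherwise $R_{S'\cup\{i\}}$ has independent rows, and $A$ is the Schur complement of $\Gamma$ in $R_{S'\cup\{i\}}X_ZR_{S'\cup\{i\}}^T$. The test passes exactly when this larger matrix is positive definite. By (S1) and (S2), this holds if $s(W)<\theta$. The matrix $X$ depends only on the click pattern, so part (a) follows.

*The draw.* Suppose the test passes, and put $T=S\cup\{i\}$. In both cases $K=R_TX_ZR_T^T$ is positive semidefinite. By (I2), $\mathcal N(a,A)$ is the conditional law of $y_i$ given $y_S$ under $\mathcal N(0,K)$. After step 2 the joint weight is therefore

$$
P_Z\;\mathcal N(dy_T;0,K)\prod_{j\in T}\pi(n_j|y_j).\tag{S3}
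$$

By (G1), its integral over $y_T$ is $P(n_1,\dots,n_i)$. This gives part (b).

*The update.* If $n_i\ge1$, then (S3) is the new (I3), and the test gives the new (I1).

If $n_i=0$, integrate $y_i$ in (S3) against $\pi(0|y_i)=e^{-|y_i|^2/2}$. This Gaussian integral has mass $\det(\mathbb I+K_{ii})^{-1/2}$ and changes the covariance exactly as in (G2). We obtain (I3) with $Z\cup\{i\}$ in place of $Z$. The weight is strictly positive, so the law of $y_{S'}$ remains nondegenerate and (I1) persists.

To check (I2), use the updated sets and put $L=Z\cup S'$. Let $\Pi_Z$ project onto the coordinates in $Z$, and let $\tilde y_L$ equal $0$ on $Z$ and $y_{S'}$ on $S'$. Take the Schur complement of the upper left block of

$$
\begin{pmatrix}R_LX_0R_L^T+\Pi_Z&R_LX_0&-\tilde y_L\\ X_0R_L^T&X_0&0\end{pmatrix}.
$$

Eliminating $Z$ first and $S'$ second gives the pair $(X,w)$ in (I2). Eliminating the detectors in numerical order gives the updates (1), where a dark detector with $R_iX=0$ changes nothing. All pivots are invertible in both orders, so the results agree.

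Finally, $Q(\mathbf n)\ge P(\mathbf n)$ on every record that passes all tests. These records have $P$-probability $1-f(V)$, so $\operatorname{TV}(P,Q)\le f(V)$. ∎

## II. Proof of Theorem 1

Define the $M\times M$ matrices

$$
H_{ij}=\hat u_i^\dagger\hat u_j-\delta_{ij},\qquad B_{ij}=\hat u_i^T\hat u_j .
$$

Their entries have modulus at most $\mu$. Their operator norms are at most $1/\ell$, because $V$ is an isometry. Put $\delta=(\tanh r)/40$. Call a set $T$ *good* if the principal submatrices satisfy $\|H_T\|\le\delta$ and $\|B_T\|\le\delta$. Subsets of good sets are good.

### A. Probability of the next click

**Lemma 2.** *Let $\eta,\alpha\le1/100$. Suppose that, among the detectors before $i$, those in $S$ clicked and those in $Z$ were dark. If $T=S\cup\{i\}$ is good, then test $i$ passes, and the conditional probability under $P$ that $i$ clicks is at most $2\alpha$.*

*Proof.* Let $\nu_j=\alpha|u_j|^2$ and $\Lambda=\bigoplus_{j\in T}\nu_j\mathbb I_2$. For $u=\sum_{j\in T}z_j\hat u_j$, goodness gives

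$$
(1-\delta)|z|^2\le|u|^2\le(1+\delta)|z|^2,\qquad |u^Tu|\le\delta|z|^2 .
$$

Insert these bounds in (S1) and (S2), and use $\eta m_0\tanh r=\alpha$. Since $(0.99\cdot0.975-0.025)/1.02>0.9$, the matrix $K=R_TX_ZR_T^T$ obeys

$$
0.9\,\Lambda\preceq K\preceq1.05\,\Lambda .
$$

In particular the test passes and (G1) applies.

We split off a diagonal part of $K$ to obtain a log-concave weight, as Barvinok did for permanents [15]. Write $y=x+x'$ with independent $x\sim\mathcal N(0,K-0.8\Lambda)$ and $x'\sim\mathcal N(0,0.8\Lambda)$. The inverse covariance of $x$ is at least $4\Lambda^{-1}$. Given $x$, the detectors are independent, and detector $j$ clicks with probability

$$
h_j(x_j)=1-\frac1{1+\tau_j}\exp\!\Big[-\frac{|x_j|^2}{2(1+\tau_j)}\Big],\qquad\tau_j=0.8\,\nu_j .
$$

Differentiation gives

$$
\nabla^2\log h_j\preceq\frac{\nabla^2h_j}{h_j}\preceq\frac{1-h_j}{h_j}\,\mathbb I\preceq\frac1{\tau_j}\,\mathbb I .
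$$

Conditioning on the clicks in $S$ multiplies the density of $x$ by $\prod_{j\in S}h_j(x_j)$. The resulting density is even. The Hessian of its negative logarithm is at least $(4-1.25)\Lambda^{-1}\succeq2\Lambda^{-1}$.

The Brascamp–Lieb inequality [16] implies that a density $e^{-F}$ with $\nabla^2F\succeq G\succ0$, for a constant matrix $G$, has covariance at most $G^{-1}$. Hence the conditional mean of $|x_i|^2$ is at most $\nu_i$. The conditional mean of $n_i$ is then at most $\tau_i+\nu_i/2\le2\alpha$, which bounds the click probability. ∎

### B. Independent random subsets

We use the random paving estimate of Bourgain and Tzafriri [12], in the form of the main theorem of Tropp [13] with his parameter $\gamma=1$.

> For each $\epsilon\in(0,1)$ there are $\kappa\in(0,1]$ and $D_0$ with the following property. Let $F$ be a $D\times D$ matrix of norm one, with $D\ge D_0$ and entries of modulus at most $(\log D)^{-2}$. If $\mathcal R$ contains each index independently with probability $\kappa$, then $\mathbb E\|F_{\mathcal R}\|^{k}\le\epsilon^{k}$ for $k=2\lceil\log D\rceil$.

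Take $\epsilon=\ell\delta/(2e)$ and $D=\lfloor e^{1/\sqrt\mu}\rfloor$. Enlarge $D_0$ so that $2/D\le(\log D)^{-2}$ whenever $D\ge D_0$. If $D<\max\{2M,D_0\}$, Theorem 1 is trivial for a suitable $C$.

Otherwise, consider the real and imaginary parts of $\ell H$ and $\ell B$. Pad each of these four matrices to size $D$ by a diagonal block whose entries all equal $1/(D-M)$. The padded matrices meet the hypotheses. By Markov's inequality, each restricted norm exceeds $e\epsilon$ with probability at most $D^{-2}$. For the random subset $\mathcal R$ of the $M$ detectors, this gives

$$
\Pr(\mathcal R\text{ is not good})\le4D^{-2}.\tag{S4}
$$

### C. Total error

Choose

$$
\eta_0=\min\Big\{\frac1{100},\ \frac1{100\,n_0},\ \frac{\kappa}{2n_0}\Big\},
$$

so that $2\alpha\le\kappa$. Generate the true click pattern from independent uniform variables $\omega_i\in[0,1]$. Detector $i$ clicks when $\omega_i$ is below its conditional click probability. Put $\mathcal R=\{i:\omega_i<\kappa\}$.

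If a test fails, Lemma 2 shows that there is a first $i$ for which $S\cup\{i\}$ is not good. Lemma 2 applies at every earlier detector, so $S\subseteq\mathcal R$. Hence $\mathcal R\cup\{i\}$ is not good.

For fixed $i$, the set $\mathcal R\cup\{i\}$ has the law of $\mathcal R$ conditioned on an event of probability $\kappa$. A union bound over $i$ and (S4) give

$$
f(V)\le\frac{4M}{\kappa D^2}\le CMe^{-1/\sqrt\mu}.\qquad∎
$$

## III. Proof of Theorem 2

Let $q_m$ be the probability that $s(W)\ge\theta$ for a uniformly random $m$-dimensional subspace of $\mathbb C^N$. It is nondecreasing in $m$. Let $F_n$ be the probability, averaged over $U$, that the true record has $n$ photons and fails a test. Define $c_k$ and $\Xi_n$ by

$$
\sum_{k\ge0}c_kx^k=\big[(1-x\eta^2p^2)(1-x\eta^2d^2)\big]^{-N/2},\qquad\Xi_n=\sum_{k=0}^nc_k\Big/\binom nk .
$$

**Lemma 3.** *For $n<N$ and every $V_0$, $F_n\le M\sqrt{q_{n+1}\,\Xi_n}$.*

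The next two subsections prove this lemma.

### A. The subspace selected by the clicks

Let $\rho$ be the state of the $N$ lossy inputs. Let $\rho_n$ be its unnormalized block on $\operatorname{Sym}^n\mathbb C^N$, a space of dimension $D_n$. Write $a^\dagger(u)=\sum_ku_ka_k^\dagger$, and let $a(u)$ be its adjoint. For a record with $n$ photons, set

$$
\phi_{\mathbf n}=\prod_j\frac{a^\dagger(V_0^\dagger e_j)^{n_j}}{\sqrt{n_j!}}\,|0\rangle .
$$

Then $P(\mathbf n)=\langle\phi_{\mathbf n},U^{\otimes n}\rho_nU^{\dagger\otimes n}\phi_{\mathbf n}\rangle$. These vectors resolve the identity on $\operatorname{Sym}^n\mathbb C^N$, so $\sum_{\mathbf n}\|\phi_{\mathbf n}\|^2=D_n$.

Fix $\mathbf n$ and a detector $i$. Choose an $(n+1)$-dimensional subspace $W_0$ that contains $V_0^\dagger e_i$ and every $V_0^\dagger e_j$ with $n_j>0$. The subspace $W=U^\dagger W_0$ is uniformly distributed. By Lemma 1, test $i$ can fail only if $s(W)\ge\theta$.

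Multiplying $U$ on the left by a unitary acting within $W_0$ changes neither $W$ nor the law of $U$. The vector $\phi_{\mathbf n}$ lies in $\operatorname{Sym}^nW_0$, on which these unitaries act irreducibly. Schur's lemma gives

$$
\mathbb E[P(\mathbf n)\mid W]=\frac{\|\phi_{\mathbf n}\|^2}{D_n}\,g(W),\qquad g(W)=D_n\frac{\operatorname{Tr}\rho_n\Pi_W}{\operatorname{Tr}\Pi_W},
$$

where $\Pi_W$ projects onto $\operatorname{Sym}^nW$. Sum over $\mathbf n$ and $i$, and apply the Cauchy–Schwarz inequality:

$$
F_n\le M\,\mathbb E\big[g(W)\mathbf 1_{s(W)\ge\theta}\big]\le M\sqrt{q_{n+1}\,\mathbb Eg^2}.\tag{S5}
$$

### B. Second moment of the bias

We bound $\mathbb Eg^2$ by the purities of reduced states. Such purities also control the Haar averages in Ref. [7].

Realize $W$ as the span of independent uniform unit vectors $v_1,\dots,v_{n+1}$. Put $v=v_1\otimes\dots\otimes v_n$ and $h=N^n\langle v,\rho_nv\rangle$. Only the symmetric part of $v$ contributes to $h$, and it lies in $\operatorname{Sym}^nW$. Given $W$, its law is invariant under the unitaries of $W$, and its mean squared norm does not depend on $W$.

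Schur's lemma shows that $\mathbb E[h\mid W]$ is a constant multiple of $g(W)$. Both have mean $\operatorname{Tr}\rho_n$, so they are equal. Therefore $\mathbb Eg^2\le\mathbb Eh^2$.

Let $\rho_{n,k}$ be the partial trace of $\rho_n$ onto $k$ photons. Define $\gamma_k=\sum_{n'\ge k}\binom{n'}k\rho_{n',k}$, so that $0\preceq\binom nk\rho_{n,k}\preceq\gamma_k$. The identity $\mathbb E(v_jv_j^\dagger)^{\otimes2}=(\mathbb I+\mathrm{SWAP})/[N(N+1)]$ gives

$$
\mathbb Eh^2=\Big(\frac N{N+1}\Big)^n\sum_{k=0}^n\binom nk\operatorname{Tr}\rho_{n,k}^2\le\sum_{k=0}^n\operatorname{Tr}\gamma_k^2\Big/\binom nk .\tag{S6}
$$

It remains to show that $\operatorname{Tr}\gamma_k^2\le c_k$. The normally ordered generating function of $\rho$ is

$$
\chi(z,z')=\operatorname{Tr}\big[\rho\,e^{a^\dagger(z')}e^{a(z)}\big]=\exp\!\Big[\eta n_0\,z^\dagger z'+\frac{\eta m_0}2\big(z'^Tz'+\bar z^T\bar z\big)\Big].
$$

Its part of degree $k$ in both $\bar z$ and $z'$ is $\langle z^{\otimes k},\gamma_kz'^{\otimes k}\rangle/k!$. For independent standard complex Gaussian vectors $z,z'$, this part has mean squared modulus $\operatorname{Tr}\gamma_k^2$. Parts of different bidegree are orthogonal. Thus $\operatorname{Tr}\gamma_k^2$ is at most the coefficient of $x^k$ in $\mathbb E|\chi(x^{1/4}z,x^{1/4}z')|^2$.

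For small $x>0$ this is a Gaussian integral. In each mode, the logarithm of the integrand is a quadratic form in four real variables of variance $1/2$. Its eigenvalues are $\pm\sqrt x\,\eta p$ and $\pm\sqrt x\,\eta d$. The integral is therefore $\sum_kc_kx^k$. Together with (S5) and (S6), this proves Lemma 3. ∎

### C. Exponentially small error

Put $\beta=\eta^2(p^2+d^2)=2\alpha\eta\cosh2r$. Comparing the logarithms of the two series term by term shows that $(1-\beta x)^{-N/2}$ dominates $\sum_kc_kx^k$ coefficientwise. Hence

$$
c_k\Big/\binom nk\le t_k:=\prod_{j=0}^{k-1}\frac{\beta(N/2+j)}{n-j}.
$$

The factors increase with $j$, so $t_k\le\max\{1,t_n\}$. The arithmetic–geometric mean inequality and $n!\ge(n/e)^n$ give

$$
t_n\le\Big[\frac{e\beta(N+n)}{2n}\Big]^n .
$$

At $n=\alpha N$ the bracket equals $e\eta(1+\alpha)\cosh2r$, which is below one by (2). The same inequality forces $\alpha<1/2$. We can therefore fix $\alpha_-<\alpha<\alpha_+<1/2$ such that $2\sqrt{\alpha_+(1-\alpha_+)}<\theta$ and

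$$
\Xi_n\le n+1\qquad\text{for }\alpha_-N\le n\le\alpha_+N.\tag{S7}
$$

Let $Y$ consist of $m$ columns of a Haar unitary, and let $W$ be their span. The Takagi factorization gives $s(W)=\|Y^TY\|$. The matrix $Y^TY$ is a diagonal block of the circular orthogonal ensemble. We use three known results.

1. For $2m\le N$, its squared singular values have density proportional to [17]

$$
\prod_{a<b}|x_a-x_b|\prod_a(1-x_a)^{(N-2m-1)/2},\qquad x\in[0,1]^m.\tag{S8}
$$

2. This is the real Jacobi ensemble of dimension $m$ with $N-m$ and $m+1$ degrees of freedom. If $m$ is even and $m/N\to a\in(0,1/2)$, its largest point converges in probability to $4a(1-a)$ [18].

3. A function on $\mathrm U(N)$ that is $L$-Lipschitz in the Hilbert–Schmidt metric exceeds its mean by $t$ with probability at most $e^{-c_0Nt^2/L^2}$, for a universal $c_0>0$ [19].

Take $m$ to be the least even integer with $m\ge\alpha_+N+1$. Since $0\le s\le1$, the second result gives $\mathbb Es\to2\sqrt{\alpha_+(1-\alpha_+)}<\theta$. The function $\|Y^TY\|$ is $2$-Lipschitz, so the third gives $q_m\le Ce^{-cN}$.

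Lemma 3 and (S7) now bound the sum of $F_n$ over $\alpha_-N\le n\le\alpha_+N$ by $CMe^{-cN}$, with new constants. The total photon number is a sum of $N$ independent, identically distributed variables with mean $\alpha$ and exponential tails. By Chernoff's bound, it lies outside this interval with exponentially small probability. This proves part (a).

### D. Cost of exact sampling

Assume $\eta\cosh^2r\le1/60$. After a flag, the completed sampler draws each remaining count by accumulating its conditional probabilities upward from zero [10]. If the final record has $n$ photons, this uses $O(M+n)$ hafnians of order at most $2n$. Each costs $O(n^32^n)$ [20], in addition to polynomial linear algebra. The mean additional cost is therefore at most

$$
\operatorname{poly}(M)\sum_n(n+1)^42^nF_n .\tag{S9}
$$

Set $m=\lceil5\alpha N\rceil$. We may take $N$ large, since bounded $N$ affects only the constants.

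*Records with $n\ge m$.* The generating function of the total count is $\det[\mathbb I+(1-z)X_0]^{-1/2}$. Since $\alpha,\eta\le1/60$,

$$
\mathbb E\,4^n=(1-6\alpha-9\eta\alpha)^{-N/2}\le e^{3.3\alpha N}.
$$

These records contribute $O(m^4)\,2^{-m}e^{3.3\alpha N}$ to the sum in (S9). This is exponentially small because $5\log2>3.4$.

*Records with $n<m$.* Here we need an explicit bound on $q_m$. Let $u$ be a uniform unit vector in $W$. In a Takagi basis, $u^Tu=\sum_a\sigma_az_a^2$ with $\sigma_1=s(W)$. Distinct monomials in $z$ are orthogonal on the sphere, so

$$
\mathbb E_u|u^Tu|^{2k}\ge s(W)^{2k}\,\mathbb E|z_1|^{4k}=s(W)^{2k}\Big/\binom{m+2k-1}{2k}.
$$

After averaging over $W$, the vector $u$ is uniform on the unit sphere of $\mathbb C^N$. The one-dimensional case of (S8) then gives

$$
\mathbb E|u^Tu|^{2k}=\prod_{j=1}^k\frac{2j}{N-1+2j}\le k!\,(2/N)^k .
$$

Take $k=2m$, and use $\binom{5m}m\le(5^5/4^4)^m$ and $k!\le e\sqrt k\,(k/e)^k$. Markov's inequality yields

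$$
q_m\le e\sqrt{2m}\,\Big[26.5\Big(\frac m{N\theta^2}\Big)^2\Big]^m .
$$

Now $5\alpha/\theta^2=5\eta\cosh^2r/(1-\eta)^2<0.0862$. For large $N$ the bracket is below $1/5$, so $q_m\le e\sqrt{2m}\,5^{-m}$.

Also $\beta\le\alpha/15$, which gives $\Xi_n\le(1-\beta)^{-N/2}\le e^{0.04\alpha N}$. By Lemma 3, these records contribute at most

$$
M\operatorname{poly}(m)\,(4/5)^{m/2}e^{0.02\alpha N}\le M\operatorname{poly}(m)\,e^{-0.5\alpha N}.
$$

Both contributions are exponentially small in $N$, so (S9) is at most $\operatorname{poly}(M)e^{-cN}$. This proves part (b). ∎
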